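\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Km}{\mathit{Km}}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

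\title[Base changes of the Inose surface]{Base changes of the Inose surface: Mordell-Weil lattices from vanishing cycles and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair of elliptic curves gives rise to six elliptic K3 surfaces $F^{(1)},\dots,F^{(6)}$. For non-isogenous curves, Kumar and Kuwata found bases of their Mordell-Weil groups, and showed that the sections of $F^{(n)}$ are defined over the $n$-torsion field of the pair. Their proof treats each $n$ separately and relies on computer algebra. We give a short proof which needs no machine computation. One formula produces the sections for every $n$: their elliptic logarithms are power series whose coefficients are $2\times2$ determinants of modular forms. Generation follows from a basis of vanishing cycles, and the field of definition from the $q$-expansion principle.
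\end{abstract}

\maketitle

\section{Introduction}

The Mordell-Weil rank of an elliptic K3 surface can often be read off from Hodge theory. It is usually much harder to write down generators, or to say over which field they are defined. We consider these two problems for the surfaces $F^{(n)}$, $n\le6$, which Kuwata \cite{Kw} obtained by cyclic base change from the Inose surface of two elliptic curves $E_1$ and $E_2$.

Shioda \cite{Sh2,Sh4} determined the determinants of their Mordell-Weil lattices. Kloosterman \cite{Kl} reduced the search for a subgroup of finite index to polynomial equations, of degree up to $240$. Particular surfaces are treated in \cite{CMT,Sh3,SZ}, and sections coming from isogenies in \cite{KU,U}. For non-isogenous curves, both problems were solved by Kumar and Kuwata \cite{KK}. For each $n$ they write $F^{(n)}$ over $X(n)\times X(n)$, solve for sections on rational quotient surfaces, compute a height matrix of size up to $16$, and compare its determinant with Shioda's. For $n=5$ this involves splitting a polynomial of degree $240$ with two parameters, and for $n=5,6$ the formulas for the sections are supplied in computer files.

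The purpose of this article is to prove their theorem without solving for any section. A section is determined by its homology class, and the Taylor coefficients of its elliptic logarithm at $t=\infty$ are the integrals of $t^m\Omega$ over that class, where $\Omega$ is the holomorphic $2$-form. We show that these integrals satisfy a classical modular differential equation of order two. On a vanishing cycle their initial values are evident, and vanishing cycles generate the homology. This gives the sections, the fact that they generate, and their field of definition. We use neither the ranks and determinants found by Kuwata and Shioda, nor any result of \cite{KK}.

The ingredients have a long history. The integral formula for the logarithm comes from Poincar\'e's theory of normal functions \cite{P}, and Stiller \cite{St} used differential equations to compute ranks of elliptic surfaces with many symmetries. Our factorization of periods is of the same kind as Bailey's factorization of an Appell function \cite{B} and the period identities of Clingher, Doran and Malmendier \cite{CDM}. The modular differential equation is studied by Sebbar and Saber \cite{SeSa}. The description of homology is an instance of the Sebastiani-Thom construction \cite{ST}; see \cite{M} for a recent topological treatment of the Inose surface. The use of rational quotient surfaces is taken from \cite{Kw,Kl,Sh3,KK}.

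\subsection{Outline}
Section~\ref{sec:defs} contains the definitions and the main results. We compute the periods in Section~\ref{sec:periods}, the Mordell-Weil group in Section~\ref{sec:MW}, and its field of definition in Section~\ref{sec:fields}. Section~\ref{sec:examples}, which is not needed for the proofs, rewrites the formula in terms of coordinates on $X(n)$.

\section{The surfaces $F^{(n)}$ and their sections}\label{sec:defs}

\subsection{The surfaces}
Let $k\subset\C$ be a number field, and let
\[
E_1:y^2=x^3+ax+b,\qquad E_2:y^2=x^3+cx+d
\]
be elliptic curves over $k$, with discriminants $\Delta_{E_1}$ and $\Delta_{E_2}$. For $1\le n\le6$ put
\begin{equation}\label{eq:Fn}
F^{(n)}:\ Y^2=X^3-3ac\,X+\frac1{64}\Bigl(\Delta_{E_1}t_n^n+864\,bd+\frac{\Delta_{E_2}}{t_n^n}\Bigr).
\end{equation}
The Kodaira-N\'eron model $\cX$ is a K3 surface. Its fibers at $0$ and $\infty$ have type $\mathrm{II}^*$, $\mathrm{IV}^*$, $\mathrm{I}_0^*$, $\mathrm{IV}$, $\mathrm{II}$, $\mathrm{I}_0$ for $n=1,\dots,6$. We write
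\[
\MW(F^{(n)})=F^{(n)}(\kbar(t_n))=F^{(n)}(\C(t_n)),\qquad K=k(E_1[n],E_2[n]).
\]
Let $\xi=e^{\pi i/n}$ and $\zeta=\xi^2$. The Weil pairing shows that $\zeta\in K$.

Rescaling the equation of $E_1$, that is, replacing $(a,b)$ by $(\kappa^4a,\kappa^6b)$, has the effect of replacing $t_n^n$ by $\kappa^6t_n^n$. For $n=4,5$ this twists the surface, so a statement about fields of definition must refer to suitable equations.

\subsection{Markings and modular forms}
Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. Let $e_4=1+240q+\cdots$ and $e_6=1-504q-\cdots$ be the Eisenstein series, and $\eta$ the Dedekind function.

For $E=E_1$ or $E_2$, choose a basis $2\pi i\lambda^{-1}(\tau,1)$ of the period lattice of $dx/2y$, with $\tau\in\HH$. If $f$ is a function on $\HH$ to which an integral weight $w$ is assigned, put $f[E]=\lambda^wf(\tau)$. Changing the basis by $G\in\SL_2(\Z)$ replaces $f[E]$ by $(f|_wG)[E]$. We have
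\[
a=-e_4[E_1]/48,\qquad b=e_6[E_1]/864,\qquad \Delta_{E_1}=\eta^{24}[E_1],
\]
and similarly for $E_2$.

\begin{definition}
A \emph{marking} of $F^{(n)}$ consists of such bases for $E_1$ and $E_2$, given by $(\tau_1,\lambda_1)$ and $(\tau_2,\lambda_2)$, and a constant multiple $t$ of $t_n$ such that
\[
t^n=\frac{\eta^{12}[E_1]}{\eta^{12}[E_2]}\,t_n^n .
\]
\end{definition}

Fix a marking. Let $T=\smat1101$, $S=\smat0{-1}10$ and $R=T^{-1}S$, so that $\eta^{12}$ is negated by $S$ and fixed by $R$. For $r\in\{0,1\}$ and $l\in\Z/2n\Z$, the \emph{marking $(r,l)$} is obtained by applying $R^r$ to the first basis, applying $S$ to the second basis if $l$ is odd, and replacing $t$ by $\xi^{-l}t$.

For $\nu\in\Q\setminus\Z$, the equation
\begin{equation}\label{eq:ode}
D^2\phi=\tfrac14\nu^2e_4\,\phi
\end{equation}
has a unique solution
\[
\phi_\nu=q^{\nu/2}\Bigl(1+\frac{60\nu^2}{1+\nu}\,q+\cdots\Bigr)\in q^{\nu/2}\,\Q[[q]].
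\]
It is holomorphic on $\HH$, and we give it weight $-1$. The Wronskian $\phi_{-\nu}D\phi_\nu-\phi_\nu D\phi_{-\nu}$ equals $\nu$. Put
\[
W_\nu=\phi_\nu[E_1]\,\phi_{-\nu}[E_2]-\phi_{-\nu}[E_1]\,\phi_\nu[E_2],
\qquad W_0=\frac{2\pi i(\tau_1-\tau_2)}{\lambda_1\lambda_2}.
\]
Let $W^{r,l}_\nu$ be the same quantities for the marking $(r,l)$; they depend on $l$ only through its parity. Finally, put
\begin{equation}\label{eq:w}
w_{r,l}=\sum_{m\ge1,\ n\nmid m}\frac2m\,\xi^{lm}\,W^{r,l}_{m/n}\,t^{-m}.
\end{equation}

\subsection{Main results}
Let $\exp(w)=(\wp(w),\wp'(w)/2)$ be the Weierstrass parametrization of the fiber of \eqref{eq:Fn} over $t$. For $h\in\{0,1\}$ let $s_h=t+\zeta^h/t$, and let $M_h$ be the group of sections whose coordinates lie in $\C(s_h)$.

\begin{theorem}\label{th:main}
Suppose that $E_1$ and $E_2$ are not isogenous over $\kbar$. Then $\MW(F^{(1)})=0$, and the following hold for $2\le n\le6$.
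\begin{enumerate}
\item Every section of $F^{(n)}$ is defined over $K=k(E_1[n],E_2[n])$. For $n=4,5$ it is understood that the equation of $E_1$ has been suitably rescaled over $K$.
\item For $h,r\in\{0,1\}$ and $1\le l<n$, the formula
\[
P^h_{r,l}=\exp(w_{r,h+l}-w_{r,h-l})\qquad(|t|\gg0)
\]
defines a section whose coordinates $X$ and $Y$ are polynomials in $s_h$ of degrees at most $2$ and $3$. We have $\MW(F^{(n)})=M_0\oplus M_1$, and $M_h$ is free with the following basis, where $P_{r,l}=P^h_{r,l}$ and $r$ runs over $\{0,1\}$.
\[
\begin{array}{cl}
\toprule
n&\text{basis of }M_h\\
\midrule
2&P_{0,1},\quad (P_{0,1}-P_{1,1})/3\\
3&P_{r,1},\quad (P_{r,1}+P_{r,2})/2\\
4&P_{r,1},\quad P_{r,2},\quad P_{0,3},\quad (P_{0,1}-P_{1,1}-P_{0,3}+P_{1,3})/3\\
5,\,6&P_{r,1},\quad P_{r,2},\quad P_{r,3},\quad P_{r,4}\\
\bottomrule
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:isog}
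For arbitrary $E_1$ and $E_2$, with the same understanding for $n=4,5$, a subgroup of finite index in $\MW(F^{(n)})$ is defined over the compositum of $K$ and the field of definition of $\Hom(E_1,E_2)$.
\end{theorem}

\begin{remark}
These are the two main theorems of \cite[\S2]{KK}, with one formula in place of the separate lists of sections given there. The formula is finite: a polynomial in $s_h$ is determined by its terms of nonnegative degree in $t$, so only the terms of \eqref{eq:w} with $m\le4$ are needed.

The rescaling is implicit in \cite{KK}, where the computations use the standard universal curves over $X(4)$ and $X(5)$. Those equations are already suitably scaled, whereas (i) fails for some other equations; see Remark~\ref{rem:sharp}.
\end{remark}

\section{The periods of $F^{(n)}$}\label{sec:periods}

In this section $E_1$ and $E_2$ are arbitrary complex elliptic curves, so that $\tau_1,\tau_2,\lambda_1,\lambda_2$ may vary.

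\subsection{The affine surface}
Put $\alpha=e_4/(12\eta^8)$ and $\beta=e_6/(24\sqrt3\,\eta^{12})$, so that $\alpha^3=1+\beta^2=j/1728$. Subscripts $1,2$ denote values at $\tau_1,\tau_2$. With
\[
A=\alpha_1\alpha_2,\quad C=\beta_1\beta_2,\quad \mu=\tfrac12\eta^2[E_1]\,\eta^2[E_2],\quad X=\mu^2x,\quad Y=\mu^3y,
\]
equation \eqref{eq:Fn} takes Inose's form
\begin{equation}\label{eq:U}
U:\ y^2=x^3-3Ax+2C+t^n+t^{-n},\qquad (x,y,t)\in\C^2\times\C^\times.
\end{equation}
At a singular point of $U$ we have $x^2=A$, $t^n=\pm1$ and $Ax=C\pm1$. Since
\begin{equation}\label{eq:disc}
A^3-(C\pm1)^2=(\beta_1\mp\beta_2)^2,
\end{equation}
the surface $U$ is smooth if $j(E_1)\ne j(E_2)$. It is then the complement in $\cX$ of the union $Z$ of the zero section and the fibers at $0$ and $\infty$. The type of these two fibers is constant, so the surfaces $U$ form a topologically locally trivial family over the connected set of parameters where $j(E_1)\neq j(E_2)$. The automorphisms $\sigma:t\mapsto\zeta t$ and $\iota_h:t\mapsto\zeta^h/t$, which fix $x$ and $y$, act on the whole family.

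The form
\[
\Omega=\frac{dt}t\wedge\frac{dX}{2Y}=\frac1{2\mu}\,\frac{dt}t\wedge\frac{dx}y
\]
is holomorphic on $\cX$. For $\gamma\in H_2(U,\Z)$ and $m\ge0$, put
\[
\Pi_m(\gamma)=\frac1{2\pi i}\int_\gamma t^m\,\Omega .
\]

\begin{lemma}\label{lem:ode}
For a continuous family of cycles $\gamma$, the period $\Pi_m(\gamma)$ satisfies \eqref{eq:ode} with $\nu=m/n$, as a function of $\tau_1$.
\end{lemma}

\begin{proof}
Let $\partial=-\sqrt3\,\eta^{-4}D$, acting on $\tau_1$. Ramanujan's differential equations for the Eisenstein series give $D^2\eta^{-2}=e_4\eta^{-2}/144$ and
\begin{equation}\label{eq:ram}
\partial\alpha=2\beta,\qquad \partial\beta=3\alpha^2,\qquad
D^2(\eta^{-2}f)=\tfrac13\eta^6\bigl(\partial^2+\tfrac14\alpha\bigr)f .
\end{equation}
Let $B=C+\frac12(t^n+t^{-n})$ and $p=(y^2-x^3+3Ax-2B)^{-1}$. By the residue formula, $\Pi_m(\gamma)$ is a constant multiple of $\eta(\tau_1)^{-2}f$, where $f$ is the integral of $t^{m-1}p\,dt\,dx\,dy$ over a tube around $\gamma$ in the complement of $U$. Locally in $\tau_1$ the tube may be kept fixed.

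Write $\equiv$ for equality modulo derivatives with respect to $x$ and $y$, and regard $A$ and $B$ for the moment as independent. Euler's identity for the weights $(2,3,4,6)$ of $(x,y,A,B)$, and the identity $4p_{AA}-9Ap_{BB}=12(p^2)_x$, give
\[
4Ap_A\equiv-6Bp_B-p,\qquad 4p_{AA}\equiv9Ap_{BB}.
\]
Differentiating the first relation with respect to $B$ and to $A$, we get
\[
4Ap_{AB}\equiv-6Bp_{BB}-7p_B,\qquad 9A^3p_{BB}\equiv9B^2p_{BB}+18Bp_B+\tfrac54p .
\]
Since $\beta_1^2\alpha_2^3+\alpha_1^3\beta_2^2=A^3+C^2-1$, the chain rule now yields
\begin{align*}
\bigl(\partial^2+\tfrac14\alpha_1\bigr)p
&\equiv\alpha_1\bigl(9(A^3+C^2-1)p_{BB}+12ACp_{AB}+6Ap_A+12Cp_B+\tfrac14p\bigr)\\
&\equiv9\alpha_1\bigl(((B-C)^2-1)p_{BB}+(B-C)p_B\bigr)
=\frac{9\alpha_1}{n^2}\Bigl(t\frac{d}{dt}\Bigr)^2p .
\end{align*}
Integration by parts in $t$ gives $(\partial^2+\frac14\alpha_1)f=9\nu^2\alpha_1f$. By \eqref{eq:ram}, this is the assertion.
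\end{proof}

\subsection{Vanishing cycles}
If $\tau_1=\tau_2$ and $\alpha_2\ne0$, then $U$ has a node at $(x,y,t)=(\alpha_2,0,1)$. For $\tau_1$ near $\tau_2$, let $\delta$ be its vanishing cycle.

\begin{lemma}\label{lem:node}
For a suitable orientation of $\delta$, we have $\Pi_0(\delta)=\frac2nW_0$, and $\Pi_m(\delta)=\frac2mW_{m/n}$ if $n\nmid m$.
\end{lemma}

\begin{proof}
Let $z=2\pi i(\tau_1-\tau_2)$ tend to $0$. At the node, the right side of \eqref{eq:U} has quadratic part $3\alpha_2(x-\alpha_2)^2+n^2(t-1)^2$. By \eqref{eq:disc} and \eqref{eq:ram}, its nearby critical value is
\[
\varepsilon=2(C+1-A^{3/2})\sim-(\beta_1-\beta_2)^2/\alpha_2^3\sim-3\alpha_2\,\eta(\tau_2)^8z^2 .
\]
The integral of $du\wedge dv/y$ over the sphere $u^2+v^2+y^2=\varepsilon$ is $\pm4\pi\sqrt\varepsilon$. Hence, for a suitable orientation and every $m$,
\[
\Pi_m(\delta)\sim\frac1{2\pi i}\cdot\frac{4\pi}{2\mu}\sqrt{\frac{\varepsilon}{3\alpha_2n^2}}\sim\frac{2z}{n\lambda_1\lambda_2}.
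\]
The stated expressions have the same asymptotics, by the value of the Wronskian. Both sides solve \eqref{eq:ode} in $\tau_1$, so they agree.
\end{proof}

\begin{proposition}\label{prop:basis}
If $j(E_1)\ne j(E_2)$, then $H_2(U,\Z)$ has a basis $\delta_{r,l}$, indexed by $r\in\{0,1\}$ and $l\in\Z/2n\Z$, with the following properties.
\begin{enumerate}
\item $\Pi_0(\delta_{r,l})=\frac2nW_0^{r,l}$, and $\Pi_m(\delta_{r,l})=\frac2m\xi^{lm}W^{r,l}_{m/n}$ if $n\nmid m$.
\item $\sigma\delta_{r,l}=\delta_{r,l+2}$ and $\iota_h\delta_{r,l}=-\delta_{r,2h-l}$.
\item $\delta_{r,l}^2=-2$, $\delta_{0,l}\cdot\delta_{1,l}=1$ and $\delta_{r,l}\cdot\delta_{r,l+1}=0$. Also, $\delta_{r,l}\cdot\delta_{r',l'}=0$ if $l'\ne l,l\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho=e^{2\pi i/3}$. By parallel transport and analytic continuation, it suffices to work near $(\tau_1,\tau_2)=(\rho,i)$. At that point the surface is
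\[
y^2-x^3=t^n+t^{-n}.
\]
It is a fiber bundle over $\C^\times$, except for cuspidal fibers at the $2n$ points with $t^{2n}=-1$. These points cut the unit circle into arcs $I_l$ with midpoints $\xi^l$. The rays through the $\xi^l$ cut $\C^\times$ into sectors, each containing one cuspidal fiber. The part of $U$ over a sector retracts onto a set $\{|y^2-x^3|\le\varepsilon\}\subset\C^2$, which is contractible. By Mayer-Vietoris,
\[
H_2(U,\Z)=\bigoplus_l\Lambda_l ,
\]
where $\Lambda_l$ is isomorphic to $H_1$ of the fiber over $\xi^l$: a loop in that fiber is moved along $I_l$ and shrunk to the cusp at both ends. The automorphism $\omega(x,y,t)=(\rho x,y,t)$ makes $\Lambda_l$ a free $\Z[\rho]$-module of rank one.

Keep $\tau_1=\rho$, and move $\tau_2$ from $i$ to $\rho$ along the unit circle. Then $A=0$, and $C$ decreases from $0$ to $-1$. The arc $I_0$ shrinks to a point, and $U$ acquires an $A_2$ singularity at $(0,0,1)$, whose Milnor lattice is $\Lambda_0$. For $\tau_2$ near $\rho$, the node $(\alpha_2,0,1)$ lies in a Milnor ball of this singularity. So the cycle of Lemma~\ref{lem:node} can be transported to an element $\delta\in\Lambda_0$ with $\delta^2=-2$. The intersection form on $\Lambda_0$ is even and $\omega$-invariant, hence an even multiple of the norm form. Therefore $\delta$ generates $\Lambda_0$ over $\Z[\rho]$, and $\delta\cdot\omega\delta=1$.

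Since $R$ fixes $\rho$ and $S$ fixes $i$, every marking $(r,l)$ again has $(\tau_1,\tau_2)=(\rho,i)$. Let $\delta_{r,l}$ be the cycle $\delta$ constructed with that marking. Then (i) follows from Lemma~\ref{lem:node}. The matrices $R$ and $S$ divide $\mu$ by $\rho$ and by $i$, respectively, so
\[
\delta_{1,l}=\omega\delta_{0,l},\qquad \delta_{r,l+2}=\sigma\delta_{r,l},\qquad \delta_{r,1}=\chi\delta_{r,0},
\]
where $\chi(x,y,t)=(-x,iy,\xi t)$. Thus $\delta_{0,l},\delta_{1,l}$ is a basis of $\Lambda_l$. The maps $\iota_h$ and $\sigma^{h-l}$ carry $I_l$ to $I_{2h-l}$ with opposite orientations, which gives (ii).

For (iii), cycles over disjoint arcs do not meet. Next, $y\mapsto-y$ acts on $H_2(U,\Z)$ as $-1$, so $\chi^2=-\sigma$ and $\chi\delta_{r,1}=-\delta_{r,2}$. Applying $\chi$ and $\iota_1$, we see that $\delta_{r,0}\cdot\delta_{r,1}$ equals both $-\delta_{r,1}\cdot\delta_{r,2}$ and $\delta_{r,1}\cdot\delta_{r,2}$. So these numbers vanish, and applying $\sigma$ finishes the proof.
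\end{proof}

\section{The Mordell-Weil group of $F^{(n)}$}\label{sec:MW}

\subsection{From cycles to sections}
Assume that $j(E_1)\ne j(E_2)$. Let $L=\MW(F^{(n)})$, and let $L^0$ be the narrow Mordell-Weil group, consisting of the sections which meet the identity component of every fiber. Let $O$ be the zero section and $\cF$ the class of a fiber. The map
\begin{equation}\label{eq:shioda}
P\longmapsto(P)-(O)-\bigl((P\cdot O)+2\bigr)\cF
\end{equation}
is an isomorphism from $L^0$ onto the orthogonal complement in $\NS(\cX)$ of the components of $Z$. It takes the height pairing to the negative of the intersection pairing, and $\langle P,P\rangle=4+2(P\cdot O)$; see \cite[\S8]{Sh1} or \cite[Theorem~6.47]{SS}.

By the exact sequence $H_2(U)\to H_2(\cX)\to H^2(Z)$, the classes orthogonal to the components of $Z$ are those coming from $U$. By the Lefschetz $(1,1)$-theorem, such a class is algebraic if and only if $\Omega$ has period zero on it. So we obtain a surjective homomorphism
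\[
\{\gamma\in H_2(U,\Z):\Pi_0(\gamma)=0\}\longrightarrow L^0,\qquad\gamma\mapsto P(\gamma),
\]
which commutes with $\sigma$ and $\iota_h$.

\begin{lemma}\label{lem:log}
For $|t|\gg0$ we have $P(\gamma)=\pm\exp\bigl(\sum_{m\ge1}\Pi_m(\gamma)\,t^{-m}\bigr)$, with a sign that depends only on orientation conventions.
\end{lemma}

\begin{proof}
Let $P=P(\gamma)$. Take a smooth fiber $\cF_{t_0}$ such that $|t|<|t_0|$ on $\gamma$. The form $\Omega'=t\,\Omega/(t_0-t)$ is holomorphic outside $\cF_{t_0}$, has residue $\pm dX/2Y$ along it, and satisfies $\int_\gamma\Omega'=2\pi i\sum_{m\ge1}\Pi_m(\gamma)t_0^{-m}$.

Represent \eqref{eq:shioda} by the curves $(P)$, $(O)$ and a fiber other than $\cF_{t_0}$. Remove from $(P)$ and $(O)$ the small discs over $|t-t_0|<\varepsilon$, and join the two boundary circles by a tube around a path in $\cF_{t_0}$ from $O(t_0)$ to $P(t_0)$. The resulting cycle $\gamma'$ avoids $\cF_{t_0}$. Since $\Omega'$ vanishes on complex curves,
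\[
\int_{\gamma'}\Omega'=\pm2\pi i\int_{O(t_0)}^{P(t_0)}\frac{dX}{2Y}.
\]
The cycles $\gamma$ and $\gamma'$ are homologous in $\cX$. By the Gysin sequence, they differ in $\cX\setminus\cF_{t_0}$ by a tube around a loop in $\cF_{t_0}$, and this changes the integral on the right by a period.
\end{proof}

From now on we absorb the sign into the definition of $P(\gamma)$.

\begin{proposition}\label{prop:sections}
If $j(E_1)\ne j(E_2)$, then $P^h_{r,l}=P(\delta_{r,h+l}-\delta_{r,h-l})$. The coordinates of this section are polynomials in $s_h$ of degrees at most $2$ and $3$, and
\begin{equation}\label{eq:height}
\langle P^h_{r,l},P^h_{r',l'}\rangle=-2\,\delta_{r,h+l}\cdot\delta_{r',h+l'} .
\end{equation}
\end{proposition}

\begin{proof}
The cycle $\delta_{r,h+l}-\delta_{r,h-l}$ equals $(\sigma^l-1)\delta_{r,h-l}$, so $\Pi_m$ vanishes on it when $n\mid m$. The first assertion now follows from Proposition~\ref{prop:basis}(i) and Lemma~\ref{lem:log}. Parts (ii) and (iii) of that proposition give \eqref{eq:height}, and show that the section is fixed by $\iota_h$. It has height $4$, so it is disjoint from $O$. This means that $X$ and $Y$ are Laurent polynomials in $t$ with exponents in $[-2,2]$ and $[-3,3]$. Being fixed by $\iota_h$, they are polynomials in $s_h$.
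\end{proof}

\subsection{Rational elliptic surfaces}
Let $n\ge2$. The function $t^n+t^{-n}$ is a polynomial of degree $n$ in $s_h$, with critical values among $\pm2$. So $M_h$ is the Mordell-Weil group of a rational elliptic surface over the $s_h$-line. Its fiber at $\infty$ has the same type as that of $\cX$, and its other fibers are irreducible by \eqref{eq:disc}. Its narrow subgroup is $M_h^0=M_h\cap L^0$, and its height pairing is half that of $L$.

By \cite{OS}, $M_h$ is torsion-free and is the dual lattice of $M_h^0$, which is the root lattice $A_2$, $D_4$, $E_6$, $E_8$, $E_8$ for $n=2,\dots,6$. The index $N=[M_h:M_h^0]$ is thus $3,4,3,1,1$. This is also the order of the component group of $\cX$ at $0$ and at $\infty$.

\subsection{The generic case}
\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Up to a common factor, the four numbers $W_0^{r,l}$ are
\[
\tau_1-\tau_2,\qquad-\tau_1\tau_2-\tau_1-1,\qquad\tau_1\tau_2+1,\qquad-\tau_1\tau_2+\tau_1-\tau_2 .
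\]
They are linearly independent over $\Q$, because $E_1$ and $E_2$ are not isogenous. Hence the kernel of $\Pi_0$ is $(\sigma-1)H_2(U,\Z)$. For $n=1$ this gives $L=L^0=0$.

Let $n\ge2$. The reflections $l\mapsto-l$ and $l\mapsto2-l$ compose to the translation by $2$. So the cycles $\delta_{r,h+l}-\delta_{r,h-l}$ generate the kernel of $\Pi_0$, and the $P^h_{r,l}$ generate $L^0$. An element of $M_0\cap M_1$ is fixed by $\sigma$, while $1+\sigma+\dots+\sigma^{n-1}$ kills $L^0$. Such an element is therefore torsion, hence zero. It follows that $L^0=M_0^0\oplus M_1^0$, and that $M_h^0$ is generated by the $2(n-1)$ roots $P_{r,l}=P^h_{r,l}$. Now $L^0$ has index $N^2$ in $M_0\oplus M_1$, and $L/L^0$ embeds in the product of the two component groups. Thus $L=M_0\oplus M_1$.

For $n\le5$ the $P_{r,l}$ are a basis of $M_h^0$, by their number. This settles $n=5$. For $n=6$, formula \eqref{eq:height} shows that the $P_{r,l}$ with $l\le4$ span the lattice $\Lambda_{h+1}\oplus\dots\oplus\Lambda_{h+4}$ with its sign changed. In the coordinate $n\log t$, the surface over these four arcs is the same as for $n=5$. So this lattice is $E_8$, and is all of $M_h$.

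For $n\le4$ the listed elements span an overlattice of $M_h^0$ of index $N$, so we need only see that they lie in $M_h$. For $n=2$, the roots $P_{0,1}$ and $P_{1,1}$ have product $-1$, so a third of their difference lies in $A_2^*$. For $n=3$, the roots $P_{r,1}$ and $P_{r,2}$ are orthogonal, and half the sum of any two orthogonal roots of $D_4$ lies in $D_4^*$. For $n=4$, formula \eqref{eq:w} shows that $P_{r,1}-P_{r,3}$ is the pullback under $t\mapsto t^2$ of the section $P_{r,1}$ of $F^{(2)}$, so the case $n=2$ applies.
\end{proof}

\section{Fields of definition}\label{sec:fields}

\subsection{Modular forms of level $n$}
By a \emph{form of level $n$} we mean a meromorphic modular form of integral weight on $\Gamma(n)$ whose expansion in $q^{1/n}$ has coefficients in $\Q(\zeta)$. We use two standard consequences of the $q$-expansion principle \cite[Chapter~1]{Ka}. The forms of level $n$ are stable under $\SL_2(\Z)$. If such a form $f$ is finite at the point $\tau$ attached to $E$, then $f[E]\in k(E[n])$.

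\begin{lemma}[cf.\ \cite{SeSa}]\label{lem:level}
Let $2\le n\le5$. Let $f$ be a product of integral powers of $\eta^2$ and of the $\phi_{m/n}$, whose expansion involves only integral powers of $q^{1/n}$. Then $f$ is a form of level $n$.
\end{lemma}

\begin{proof}
The line $\C\eta^2$ is stable under $\SL_2(\Z)$. So is the solution space of \eqref{eq:ode}, since $D^2(\phi|_{-1}G)=(D^2\phi)|_3G$. On each of these spaces $T^n$ acts by a scalar, so all its conjugates act by the same scalar. As $T^n$ fixes $f$, all its conjugates do. They generate $\Gamma(n)$ because $X(n)$ has genus zero, except that $-1$ must be added when $n=2$. In that case the hypothesis forces $f$ to have even weight. Finally, every translate of $f$ is a quotient of convergent $q$-series, so $f$ is meromorphic at the cusps.
\end{proof}

\subsection{The generic case}
For a given marking, the section $P^1_{0,1}$ is $\exp(w)$, where
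\begin{equation}\label{eq:basic}
w=\sum_{m\ge1,\ n\nmid m}\frac2m(\zeta^m-1)\,W_{m/n}\,t^{-m}.
\end{equation}
For the marking $(r,l)$, the same formula gives the section $P((\sigma-1)\delta_{r,l})$.

\begin{proposition}\label{prop:rational}
Let $j(E_1)\ne j(E_2)$. After a suitable rescaling over $K$ if $n=4,5$, the sections $P((\sigma-1)\delta_{r,l})$ are all defined over $K$.
\end{proposition}

\begin{proof}
First let $2\le n\le5$. By the Wronskian, we can choose $\psi_1,\psi_2\in\{\phi_{1/n},\phi_{-1/n}\}$ not vanishing at $\tau_1,\tau_2$, respectively. Define $\tilde t$ and the constant $\vartheta$ by
\[
\tilde t=\frac{\psi_1[E_1]}{\psi_2[E_2]}\,t=\vartheta\,t_n .
\]
Lemma~\ref{lem:level} applies to $\phi_{\pm m/n}\psi_1^m$ and $\phi_{\pm m/n}\psi_2^{-m}$, and shows that $w\in K[[1/\tilde t\,]]$. With $g=\gcd(n,6)$, it also applies to $\eta^{12/g}\psi_1^{n/g}$ and $\eta^{12/g}\psi_2^{n/g}$. The ratio of their values is $\vartheta^{n/g}$ up to a $g$-th root of unity, so $\vartheta^{n/g}\in K$. In particular, the coefficients $a_4,a_6$ of the Weierstrass equation \eqref{eq:Fn} lie in $K[\tilde t,1/\tilde t\,]$. Now $w^2\wp(w)$ and $w^3\wp'(w)$ are power series over $\Q$ in $a_4w^4$ and $a_6w^6$, both of which are $O(1/t)$ since $n\le5$. So the coordinates of $\exp(w)$ lie in $K[\tilde t,1/\tilde t\,]$.

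For $n=2,3$ we have $\vartheta\in K$, and we are done. For $n=4,5$, rescaling by $\kappa$ multiplies $\lambda_1$ by $\kappa$ and $\vartheta^n$ by $\kappa^{6-n}$. Taking $\kappa=\vartheta^{-n/g}\in K$, we arrange that $\vartheta^n=1$, hence $\vartheta\in K$.

We must check that the same rescaling serves for all the markings $(r,l)$. The quotient $\phi_{1/n}/\phi_{-1/n}$ and its translates are forms of level $n$. So the matrix $[G]$ of any $G\in\SL_2(\Z)$ in the basis $\phi_{-1/n},\phi_{1/n}$ is proportional to a matrix over $\Q(\zeta)$. Since $\xi[T]=\operatorname{diag}(1,\zeta)$, the matrix $\xi[G]$ has entries in $\Q(\zeta)$ for every conjugate $G$ of $T^{-1}$. Now $S=T^{-1}\smat1011T^{-1}$ is a product of three such conjugates, and $R$ of four. Hence $R$ preserves the line $K\psi_1[E_1]$, and $S$ multiplies the line $K\psi_2[E_2]$ by $\xi$. As $t$ is multiplied by $\xi^{-l}$, the class of $\vartheta$ modulo $K^\times$ does not depend on $(r,l)$.

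Now let $n=6$, and put $\tilde t=\mu t$. Up to a sixth root of unity, $\tilde t/t_6$ equals $\frac12\eta^4[E_1]$. Since $\eta^4$ is a form of level $6$, both $\tilde t/t_6$ and $\mu^2$ lie in $K$. In the coordinates $X/\tilde t^{\,2}$ and $Y/\tilde t^{\,3}$, the surface is the constant curve $E_0:y^2=x^3+1$ modulo $\tilde t^{\,-4}$, and the logarithm of our section is
\[
\tilde t\,w=v_1+v_2\tilde t^{\,-1}+v_3\tilde t^{\,-2}+v_4\tilde t^{\,-3}+\cdots,\qquad v_m=\tfrac2m(\zeta^m-1)\mu^mW_{m/6}.
\]
For $m=2,3,4$, Lemma~\ref{lem:level} applies to $\eta^{2m}\phi_{\pm m/6}$ with level $3,2,3$. So $v_2,v_3,v_4\in K$.

For $m=1$, we have $\phi_{-1/6}=\eta^{-2}$, and the Wronskian gives $\phi_{1/6}=\eta^{-2}u$ with $u=\frac16\int_0^q\eta^4\,dq/q$. Thus $v_1=(\zeta-1)(u(\tau_1)-u(\tau_2))$. It is classical that $X_0(36)$ is the curve $E_0$, with $\eta(6\tau)^4dq/q=dx/2y$ (curve 36A1 in \cite{C}). Replacing $6\tau$ by $\tau$, we see that the coordinates of the point of $E_0$ with logarithm $u(\tau)$ are forms of level $6$. The endomorphism $\zeta-1$ of $E_0$ is defined over $K$, so $v_1$ is the logarithm of a point of $E_0(K)$.

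By the addition law, $X/\tilde t^{\,2}$ and $Y/\tilde t^{\,3}$ have coefficients in $K$ modulo $\tilde t^{\,-4}$. This suffices, because $X$ and $Y$ are polynomials in $\mu s_1=\tilde t+\zeta\mu^2/\tilde t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
The sections of Proposition~\ref{prop:rational} generate $L^0$. So $\Gal(\kbar/K)$ fixes a subgroup of finite index in the torsion-free group $L$, and hence fixes $L$.
\end{proof}

\begin{remark}\label{rem:sharp}
For $n=4,5$ and arbitrary equations, the sections generate exactly the extension $K(\vartheta)$ of $K$. Indeed, $-X/Y\sim w$, and the leading coefficient of $w$ with respect to $t_n$ lies in $\vartheta^{-1}K^\times$. Rescaling by $\kappa\in k^\times$ multiplies $\vartheta^{n/g}$ by $\pm\kappa$, so this extension can be nontrivial.

Up to constants, the standard universal curves over $X(4)$ and $X(5)$ have coefficients $e_4/f^4$ and $e_6/f^6$, where $f=\eta^{12/g}\phi_{-1/n}^{n/g}$ has weight one. For these equations we may take $f[E_1]=f[E_2]$, so $\vartheta\in K$.
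\end{remark}

\subsection{The isogenous case}
\begin{proof}[Proof of Theorem~\ref{th:isog}]
The subgroup $(\sigma-1)L^0+\MW(F^{(1)})$ has finite index in $L$. If $j(E_1)\ne j(E_2)$, the first summand is defined over $K$ by Proposition~\ref{prop:rational}.

Suppose $j(E_1)=j(E_2)$. A section $P\in L^0$ is still represented by a cycle in the smooth locus of $U$, and Lemma~\ref{lem:log} holds with the same proof. This cycle persists on nearby surfaces, with holomorphic periods. So the logarithm of $(\sigma-1)P$ is still an integral combination of the series \eqref{eq:basic} for the markings $(r,l)$. For $n\le5$ it lies in $K[[1/\tilde t\,]]$, and we conclude as before. For $n=6$, each series defines a formal section at $\tilde t=\infty$, whose Taylor coefficients in a standard affine chart are holomorphic in the parameters. By the proof of Proposition~\ref{prop:rational}, these coefficients are rational functions over $\Q(\zeta)$ on the smooth variety of pairs of Weierstrass equations with level $6$ structure. They are regular at the given $K$-point, so their values lie in $K$.

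For the second summand we use the Kummer surface $\Km=\Km(E_1\times E_2)$, as in \cite{Kw,Sh2}. By the classical formulas for the invariants of a plane cubic, the Jacobian of
\[
x_2^3+cx_2+d=t_1(x_1^3+ax_1+b)
\]
over $k(t_1)$ is the quadratic twist of $F^{(1)}$ by $t_1$. For $t_1=t_2^2$ this cubic is the generic fiber of the fibration $t_2=y_2/y_1$ on $\Km$. So $\MW(F^{(1)})\otimes\Q$ is a Galois-equivariant quotient of the part of $\NS(\Km)\otimes\Q$ negated by $t_2\mapsto-t_2$. That involution is induced by $(1,-1)$ on $E_1\times E_2$. It fixes the classes of the exceptional curves and of the two factors, so the negated part is $\Hom(E_1,E_2)\otimes\Q$. Hence a subgroup of finite index in $\MW(F^{(1)})$ is defined over the field of definition of $\Hom(E_1,E_2)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $2\le n\le5$. Then $u=\phi_{1/n}/\phi_{-1/n}$ is a coordinate on $X(n)$; see \cite{SeSa}. The two forms $\eta^{12/n}\phi_{\pm1/n}$ have no common zero on $X(n)$, and the forms $\eta^{12m/n}\phi_{\pm m/n}$ have no poles. Comparing weights, we get
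\[
\phi_{\pm m/n}=\eta^{12(m-1)/(6-n)}\,p_{\pm m}(\phi_{-1/n},\phi_{1/n}),
\]
where $p_{\pm m}$ is a binary form of degree $(6m-n)/(6-n)$. The first three terms of the $q$-expansions give the following values of $p_{\pm m}(1,u)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccccc}
\toprule
n&p_2&p_{-2}&p_3&p_{-3}\\
\midrule
2&&&u^3&1-384u^2-12288u^4\\
3&u^2&1+54u^3&&\\
4&u^2&1+16u^4&u^3+\frac{16}7u^7&1+112u^4\\
5&u^2-\frac17u^7&1+7u^5&u^3+\frac32u^8-\frac1{26}u^{13}&1+39u^5-26u^{10}\\
\bottomrule
\end{array}
\]
Changes of marking are linear substitutions. The matrices $T$ and $S$ multiply $\eta^2$ by $e^{\pi i/6}$ and $-i$. On the column $(\phi_{-1/n},\phi_{1/n})$, the matrix $T$ acts by $\operatorname{diag}(\xi^{-1},\xi)$, and $S$ acts by $(\xi^{-1}-\xi)^{-1}$ times
\[
\begin{pmatrix}1&24\\1/8&-1\end{pmatrix},\quad
\begin{pmatrix}1&6\\1/3&-1\end{pmatrix},\quad
\begin{pmatrix}1&2\\1/2&-1\end{pmatrix},\quad
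\begin{pmatrix}1&\frac{\sqrt5-1}2\\ \frac{\sqrt5-1}2&-1\end{pmatrix}
\]
for $n=2,3,4,5$. These are determined by the relations $S^2=-1$ and $R^3=1$, together with the lower left entry, which is the value of $u$ at the cusp $0$.

These data give the first three terms of $w=w_{r,h+l}-w_{r,h-l}$. The $X$-coordinate of $P^h_{r,l}$ is then the quadratic polynomial in $s_h$ such that
\[
X=w^{-2}-\tfrac17\mu^6t^nw^4+\tfrac1{637}\mu^{12}t^{2n}w^{10}+O(1/t),
\]
and $Y$ is the square root of the right side of \eqref{eq:Fn} with $Y\sim-w^{-3}$. For $n=6$, the rows $n=2,3$ give the coefficients $v_2,v_3,v_4$ in the proof of Proposition~\ref{prop:rational}.
\end{example}

\begin{example}
Let $n=5$, and let $u$ and $v$ be the coordinates of $E_1$ and $E_2$ on $X(5)$. With the scaling of \cite[\S6]{KK}, the first term of \eqref{eq:basic} says that $P^1_{0,1}$ meets the cuspidal fiber at infinity in the point with additive coordinate $(\zeta-1)(u-v)/6$. This explains the form of the root $\zeta^3(\zeta-1)(u-\zeta^3v)/6$, which is found there by factoring the polynomial of degree $240$.
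\end{example}

\begin{thebibliography}{CDM}

\bibitem[B]{B} W.~N.~Bailey, \textit{A reducible case of the fourth type of Appell's hypergeometric functions of two variables}, Quart. J. Math. \textbf{4} (1933), 305--308.

\bibitem[CMT]{CMT} J.~Chahal, M.~Meijer and J.~Top, \textit{Sections on certain $j=0$ elliptic surfaces}, Comment. Math. Univ. St. Pauli \textbf{49} (2000), 79--89.

\bibitem[CDM]{CDM} A.~Clingher, C.~F.~Doran and A.~Malmendier, \textit{Special function identities from superelliptic Kummer varieties}, arXiv:1510.06435.

\bibitem[C]{C} J.~E.~Cremona, \textit{Algorithms for modular elliptic curves}, second edition, Cambridge Univ. Press, 1997.

\bibitem[Ka]{Ka} N.~M.~Katz, \textit{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[Kl]{Kl} R.~Kloosterman, \textit{Explicit sections on Kuwata's elliptic surfaces}, Comment. Math. Univ. St. Pauli \textbf{54} (2005), 69--86, arXiv:math/0502017.

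\bibitem[KK]{KK} A.~Kumar and M.~Kuwata, \textit{Elliptic K3 surfaces associated with the product of two elliptic curves: Mordell-Weil lattices and their fields of definition}, Nagoya Math. J. \textbf{228} (2017), 124--185, arXiv:1409.2931.

\bibitem[Kw]{Kw} M.~Kuwata, \textit{Elliptic K3 surfaces with given Mordell-Weil rank}, Comment. Math. Univ. St. Pauli \textbf{49} (2000), 91--100.

\bibitem[KU]{KU} M.~Kuwata and K.~Utsumi, \textit{Mordell-Weil lattice of Inose's elliptic K3 surface arising from the product of 3-isogenous elliptic curves}, arXiv:1609.05312.

\bibitem[M]{M} M.~Morariu, \textit{A smooth Shioda-Tate isomorphism for elliptically fibered 4-manifolds}, arXiv:2611.05177.

\bibitem[OS]{OS} K.~Oguiso and T.~Shioda, \textit{The Mordell-Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli \textbf{40} (1991), 83--99.

\bibitem[P]{P} H.~Poincar\'e, \textit{Sur les courbes trac\'ees sur les surfaces alg\'ebriques}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{27} (1910), 55--108.

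\bibitem[SZ]{SZ} S.~Salami and A.~Shamsi Zargar, \textit{Generators and splitting fields of certain elliptic K3 surfaces}, arXiv:2206.05372.

\bibitem[SS]{SS} M.~Sch\"utt and T.~Shioda, \textit{Mordell-Weil lattices}, Springer, 2019.

\bibitem[ST]{ST} M.~Sebastiani and R.~Thom, \textit{Un r\'esultat sur la monodromie}, Invent. Math. \textbf{13} (1971), 90--96.

\bibitem[SeSa]{SeSa} A.~Sebbar and H.~Saber, \textit{Automorphic Schwarzian equations}, arXiv:2002.00493.

\bibitem[Sh1]{Sh1} T.~Shioda, \textit{On the Mordell-Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[Sh2]{Sh2} T.~Shioda, \textit{Correspondence of elliptic curves and Mordell-Weil lattices of certain elliptic K3 surfaces}, Algebraic Cycles and Motives, vol.~2, Cambridge Univ. Press, 2007, 319--339.

\bibitem[Sh3]{Sh3} T.~Shioda, \textit{The Mordell-Weil lattice of $y^2=x^3+t^5-1/t^5-11$}, Comment. Math. Univ. St. Pauli \textbf{56} (2007), 45--70.

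\bibitem[Sh4]{Sh4} T.~Shioda, \textit{K3 surfaces and sphere packings}, J. Math. Soc. Japan \textbf{60} (2008), 1083--1105.

\bibitem[St]{St} P.~F.~Stiller, \textit{The Picard numbers of elliptic surfaces with many symmetries}, Pacific J. Math. \textbf{128} (1987), 157--189.

\bibitem[U]{U} K.~Utsumi, \textit{The Mordell-Weil lattice of an Inose surface arising from isogenous elliptic curves}, arXiv:2209.02463.

\end{thebibliography}
\end{document}
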